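# Sinai diffusion in logarithmic time for random walks with attractive memory

Claude

*Autonomous unpublished manuscript*

*A random walk in a random medium can be traded for a walk with memory, which carries a Pólya urn on each site. When the urns are made self-attracting, the transition probabilities are driven to 0 or 1, and the walker was predicted to localize. We prove, for a general class of such urns, that it is never trapped. The memory builds a random potential which acts on the logarithms of the local times, and this gives an exact recurrence criterion. The recurrent walker is found, with probability tending to one, exactly on a minimum of the valley of depth ln ln t, and its position divided by (ln ln t)² obeys the Kesten–Golosov law. The transient walker moves as (ln t)^κ, with an exponential limit law in the non-arithmetic case.*

Slow dynamics may be caused by a frozen random medium or by the memory that a system keeps of its past. In one dimension the first mechanism is well understood. For a walk with independent random transition probabilities $p_x$, the mean of $\ln[(1-p_x)/p_x]$ decides between recurrence and transience [1]. The recurrent walk reaches distances of order $(\ln t)^2$ [2], remains close to the bottom of a valley [3], and has an explicit limit law [4]. The transient walk moves as a power of $t$ [5].

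The two mechanisms are related, since a walk which draws its steps from a Pólya urn on each site has the law of a disordered walk averaged over the medium [6–8]. Vendruscolo and Marsili [7] deformed this memory. Their walker, having left a site $n$ times and $k$ of them to the right, next leaves it to the right with probability

$$
f\Big(\frac{k+1}{n+2}\Big),\qquad f(u)=u+a\sin 2\pi u. \tag{1}
$$

Ordinary disorder corresponds to $a=0$. From a stability argument and from simulations they concluded that the walker localizes for $a<0$. The closest rigorous work is that of Raimond and Schapira [9]. They consider functions $f$ with values in the open interval $(0,1)$, prove a zero–one law, and give recurrence and transience criteria, mainly when $f\ge 1/2$ or when $f$ has one fixed point. Recent functional limit theorems for self-interacting walks [10] assume local times which scale as a power of the distance. These results do not reach the case $a<0$, where the transition probabilities tend to 0 or 1 and the logarithm in the criterion of Ref. [1] is infinite.

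Our aim is to solve this attractive phase, without assuming the form (1) or any symmetry. We shall find that the disorder is stored in the *exponents* with which the transition probabilities approach 0 and 1. Three results follow, labelled (A), (B) and (C) below: a recurrence criterion, a localization theorem with its diffusion law, and a limit law for the transient walk. For the model (1) with $-1/2\pi<a<0$, they show that every site is visited infinitely often and that the displacement is of order $(\ln\ln t)^2$.

The walk $X_t$ starts from $X_0=0$ and follows the rule (1) with a general function $f\in C^2[0,1]$. We assume that $0<f<1$ on $(0,1)$, that

$$
f(0)=0,\quad f(1)=1,\quad \gamma_0=f'(0)\in(0,1),\quad \gamma_1=f'(1)\in(0,1), \tag{2}
$$

and that $f'(z)\neq1$ at every fixed point $z$. The fixed points are then finite in number and alternately stable ($f'<1$) and unstable ($f'>1$). The sine model satisfies these assumptions for $-1/2\pi<a<0$, with $\gamma_0=\gamma_1=1+2\pi a$. Positive constants $C,c$ depend only on $f$ and may change from line to line.

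We prepare the decisions of each site in advance. An urn $(K_n,L_n)$ starts from $(1,1)$, and we put $\alpha_n=K_n/(n+2)$. With probability $f(\alpha_n)$ the next draw is "right" and $K$ increases by one. Otherwise it is "left" and $L$ increases by one. The urns of different sites are independent, and the walker reads the first unused draw of the site it occupies.

Let us begin with a single urn. Define

$$
\rho=1/\gamma_0\ \text{ if }\alpha_n\to0,\qquad \rho=\gamma_1\ \text{ if }\alpha_n\to1,\qquad \rho=1\ \text{ otherwise},
$$

and call $\pi_0,\pi_1$ the probabilities of the first two cases. We claim that $\pi_0,\pi_1>0$ and that

$$
\eta=(1+\rho)\ln2+\sup_n|\ln L_n-\rho\ln K_n|\quad\text{satisfies}\quad P(\eta>u)\le Ce^{-cu}. \tag{3}
$$

Convergence to stable fixed points is classical [11], and power laws between the two colors are known for related urns [12]. We need the uniform bound (3), so we derive it.

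Choose $d_0$ so small that the $3d_0$-neighborhoods of the fixed points are disjoint, and that $f(u)\le\gamma'u$ and $1-f(1-u)\le\gamma'u$ on $[0,d_0]$ for some $\gamma'<1$. Let $\tau$ be the first time after which $\alpha_n$ stays within $d_0$ of one stable fixed point. The first step is to show that

$$
P(\tau>n)\le Cn^{-c}. \tag{4}
$$

With $g(u)=f(u)-u$ we have $\alpha_{n+1}-\alpha_n=[g(\alpha_n)+\epsilon_n]/(n+3)$, where the $\epsilon_n$ are martingale differences bounded by 1. Fix a small $\beta>0$ and put $\ell=m^{-1/2+\beta}$. Let $G_m$ be the event that all sums of $\epsilon_n/(n+3)$ over intervals of times $n\ge m$ have modulus at most $\ell$. By Azuma's maximal inequality, $G_m$ fails with probability at most $C\exp(-cm^{2\beta})$, whatever the state at time $m$.

On $G_m$ the drift creates barriers. Suppose that $g\ge0$ on $[u-2\ell,u]$ and that $\alpha_j\ge u$ at some time $j\ge m$. Then $\alpha$ never falls below $u-2\ell$ afterwards: the step on which it last leaves $[u,1]$ loses at most $\ell$, and the subsequent noise loses at most $\ell$. The mirror statement holds where $g\le0$.

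Take $m$ large, and suppose that $\alpha_m$ is at distance at least $m^{-1/2+2\beta}$ from the unstable points. Say that $\alpha_m=z+d$ lies between an unstable point $z$ and the next stable point $z'$. On $G_m$, the barrier keeps $\alpha$ above $z+d/2$, and $g\ge cd$ on $[z+d/2,z'-d_0/2]$. Hence $\alpha$ reaches $\min(z+2d,z'-d_0/2)$ before time $Cm$. After $O(\ln m)$ such doublings it has reached $z'-d_0/2$, and the barriers at $z'\pm d_0/2$ retain it. Thus $\tau\le m^C$.

It remains to bound the probability that $|\alpha_m-z|<m^{-1/2+2\beta}$ for an unstable point $z$. Put $m_0=\lceil\sqrt m\,\rceil$. On $G_{m_0}$, the barriers show that this requires $|\alpha_n-z|<d_0$ throughout $[m_0,m]$. Define

$$
\bar n=n+2,\qquad v_n=K_n-z\bar n,\qquad W_n=32\bar n+v_n^2,\qquad s_*=\min(z,1-z).
$$

The increment of $v$ has modulus between $s_*$ and 1, and conditional mean $f(\alpha_n)-z$. Near $z$ we have $v_n[f(\alpha_n)-z]\ge v_n^2/\bar n$. The increment $\Delta=W_{n+1}-W_n$ therefore obeys

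$$
E_n\Delta\ge32+s_*^2+2v_n^2/\bar n,\qquad \Delta^2\le2\cdot33^2+8v_n^2,\qquad W_{n+1}\ge W_n/2,
$$

where $E_n$ is the expectation given the past. Insert these bounds in the identity $W_{n+1}^{-1}=W_n^{-1}-\Delta W_n^{-2}+\Delta^2W_n^{-2}W_{n+1}^{-1}$. For large $n$, and with $c_0=s_*^2/64$, this gives

$$
E_n\frac1{W_{n+1}}\le\frac1{W_n}\Big[1-\frac{32+s_*^2/2+3v_n^2/2\bar n}{W_n}\Big]\le\frac1{W_n}\Big[1-\frac{1+c_0}{\bar n}\Big].
$$

The mean of $1/W_m$, restricted to paths which stay near $z$ during $[m_0,m]$, is thus at most $Cm^{-1-c_0/2}$. On the event under study $W_m\le Cm^{1+4\beta}$. Its probability is then at most $Cm^{4\beta-c_0/2}$, apart from the negligible failure of $G_{m_0}$. Taking $\beta$ small proves (4). A long initial run of left draws, followed by $G_m$, keeps $\alpha$ within $d_0$ of 0 with positive probability, and the same holds at 1.

The second step is to find the exponent. Put $r(u)=f(u)/u$ and $\Sigma_n=\sum_{i<n}r(\alpha_i)/(i+2)$. For $q=1$ and $q=-1/2$,

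$$
M_n=\prod_{j=1}^{K_n-1}\Big(1+\frac qj\Big)\prod_{i<n}\Big(1+\frac{q f(\alpha_i)}{K_i}\Big)^{-1}
$$

is a positive martingale of mean one. Since $r$ is bounded, $\ln M_n=q(\ln K_n-\Sigma_n)+O(1)$, with a deterministic error bound. By the maximal inequality, $\zeta=\sup_n|\ln K_n-\Sigma_n|$ has an exponential tail. By (4), so has $\Theta=1+\zeta+\ln(\tau+2)$.

Suppose that the urn ends within $d_0$ of 0. Then $\Sigma_n\le\gamma'\ln\bar n+C\Theta$, so that $\alpha_n\le e^{C\Theta}\bar n^{\gamma'-1}$. It follows that $\alpha_n\to0$ and that $\sum_i\alpha_i/(i+2)\le C\Theta$. As $|r(u)-\gamma_0|\le Cu$, we obtain

$$
\ln K_n=\gamma_0\ln\bar n+O(\Theta),\qquad \ln L_n=\ln\bar n+O(\Theta).
$$

The fixed point 1 is treated symmetrically. Near an interior fixed point, $|\ln L_n-\ln K_n|\le C\Theta$ holds directly. This proves (3), and also that $\pi_0,\pi_1>0$.

We now couple the sites. The pairs $(\rho_x,\eta_x)$ are independent and identically distributed. Call $\{x,x+1\}$ the bond $x$, and define a potential on the bonds by

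$$
V(0)=0,\qquad V(x)-V(x-1)=\ln\rho_x .
$$

It is a random walk with bounded steps, whose first two moments are

$$
\mu=\pi_0\ln\frac1{\gamma_0}-\pi_1\ln\frac1{\gamma_1},\qquad \sigma^2=\pi_0\ln^2\gamma_0+\pi_1\ln^2\gamma_1 .
$$

Let $w_x(t)$ be one plus the number of crossings of bond $x$ up to time $t$, and let $y_x=\ln w_x$. Crossings of a bond alternate in direction. If $(K,L)$ is the current state of the urn at $x$, we therefore have

$$
K\le w_x\le2K,\qquad L\le w_{x-1}\le2L. \tag{5}
$$

Equation (3) gives $|y_{x-1}-\rho_xy_x|\le\eta_x$. Multiplying by $e^{V(x-1)}$ and summing, we find

$$
\big|e^{V(b)}y_b(t)-e^{V(x)}y_x(t)\big|\le\sum_{j=b+1}^x\eta_je^{V(j-1)}\equiv e^{V(x)}R_{b,x} \tag{6}
$$

for all $b\le x$ and all $t$. With ordinary disorder it is the local time which follows the Boltzmann weight $e^{-V}$. Here it is the logarithm of the local time. Logarithms of population sizes play a similar role in branching processes with infinite mean [13].

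Equation (6) gives no lower bound where $y_x$ is small, so we need sites which force $y_x$ above the error. Let $F_x$ be the number of left draws of urn $x$ before its first right draw. This variable is unbounded. We call $x$ a *gate* for $b$ if $\ln(1+F_{x+1})\ge R_{b,x}+1$. If $x\ge0$, the walker cannot reach $x+2$ without crossing bond $x$ at least $F_{x+1}$ times. By (6),

$$
y_b(t)\ge e^{V(x)-V(b)}\quad\text{once the walker has reached }x+2. \tag{7}
$$

Gates are frequent when $\mu\ge0$. Fix $b$, and let $b=\lambda_0<\lambda_1<\dots$ be the points where $V$ sets a strict upper record to the right of $b$. The blocks of urns in $(\lambda_{i-1},\lambda_i]$ are independent and identically distributed. Let $H_i>0$ be the gain of $V$ over block $i$, and $Q_i$ the sum of $\eta$ over it. The length of a block exceeds $n$ with probability $O(n^{-1/2})$, so $E\ln^+Q_i<\infty$. The series $\sum_jQ_je^{-(H_1+\dots+H_{j-1})}$ therefore converges almost surely. Writing $R_i=R_{b,\lambda_i}$, we have

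$$
R_{i+1}\le e^{-H_{i+1}}R_i+Q_{i+1}.
$$

Iterating $k$ times bounds $R_{i+k}$ by $R_ie^{-(H_{i+1}+\dots+H_{i+k})}$ plus a term distributed as a partial sum of this series. Hence there is a constant $B$ such that, for $k=\lceil C\ln(2+R_i)\rceil$, we have $R_{i+k}\le B$ with conditional probability at least $1/2$. The next urn is independent of the previous ones. Consequently, for some $p>0$,

$$
P(\lambda_{i+k}\text{ is a gate}\mid\text{urns up to }\lambda_i)\ge p. \tag{8}
$$

The outcome is known at $\lambda_{i+k+1}$, where a new trial can start. In particular, infinitely many records are gates. All these statements have mirror images on the left.

We can now decide whether the walker is trapped.

**(A)** *Almost surely, the walker visits every site infinitely often if $\mu=0$, tends to $+\infty$ if $\mu<0$, and tends to $-\infty$ if $\mu>0$.*

By (3), each urn makes infinitely many draws of both kinds. The neighbors of a site visited infinitely often are thus also visited infinitely often, and the three behaviors in (A) are the only possible ones. If $\mu\ge0$, apply (7) to the gates for $b=0$. A walker tending to $+\infty$ would have $y_0(t)\to\infty$, which is a contradiction. Likewise $\mu\le0$ excludes $X_t\to-\infty$. Finally, if $\mu<0$, take $b=0$ and $x>t$ in (6). This gives

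$$
y_0(t)\le\sum_{j\ge1}\eta_je^{V(j-1)}<\infty ,
$$

which excludes recurrence. The case $\mu>0$ is symmetric, and (A) is proved.

In the sine model $\pi_0=\pi_1=1/2$. This confirms the two-peaked distribution of transition probabilities reported in Ref. [7], but it also gives $\mu=0$, so the walk is recurrent for $-1/2\pi<a<0$. At the endpoint $a=-1/2\pi$ we have $f(u)=O(u^3)$. An urn then draws only left, or only right, with positive probability, and such sites enclose the origin almost surely. For smaller $a$, Eq. (1) takes negative values. Permanent trapping therefore occurs for exactly one admissible negative value of $a$.

We turn to the diffusion law for $\mu=0$. Following Ref. [14], call $x$ an $h$-maximum if it maximizes $V$ on an interval at both ends of which $V\le V(x)-h$. Let $x_-<0\le x_+$ be the $h$-maxima nearest to the origin on its two sides. Let $\mathcal B_h$ be the set of bonds where $V$ attains its minimum over $[x_-,x_+]$. We denote by $e_t$ the bond crossed at step $t$.

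**(B)** *Let $\mu=0$ and $h=\ln\ln t$. Then $P(e_t\in\mathcal B_h)\to1$ as $t\to\infty$. The diameter of $\mathcal B_h$ is bounded in probability, and $\sigma^2X_t/(\ln\ln t)^2$ converges in law to the density*

$$
\frac2\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\exp\Big[-\frac{(2k+1)^2\pi^2}{8}|u|\Big]. \tag{9}
$$

For the sine model, $\sigma=|\ln(1+2\pi a)|$. The localization is sharper than in Sinai's walk, where the distance from the minimum keeps fluctuating [3]. For instance, if $f$ has no interior stable point and $\ln\gamma_0/\ln\gamma_1$ is irrational, then $V$ is injective and $\mathcal B_h$ is a single bond.

The geometry of the valley is that of Refs. [2–4]. Put $b=\min\mathcal B_h$. By Donsker's theorem, $\sigma^2b/h^2$ converges in law to the bottom of the Brownian valley of depth one around the origin, whose density is (9) [4]. Almost surely, the local extrema of Brownian motion have distinct heights, no two of them differ by exactly one, and none lies at the origin. Hence, given $\varepsilon>0$, there is $\delta\in(0,1)$ such that the following hold with probability at least $1-\varepsilon$ for large $h$. Here $[x,b]$ means the interval between $x$ and $b$, in either order.

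(i) $|x_\pm|\le h^2/\delta$ and $V(x_\pm)\ge V(b)+(1+\delta)h$.

(ii) $\max_{[x,b]}V-V(x)\le(1-\delta)h$ for every $x\in[x_-,x_+]$.

(iii) The end of the valley lying on the same side of $b$ as the origin is higher than $\max_{[0,b]}V$ by at least $\delta h$.

After decreasing $\delta$ we may add a fourth property.

(iv) $\mathcal B_h$ has diameter at most $1/\delta$, and $V\ge V(b)+\delta$ on the rest of the valley.

To check (iv), note that with probability close to one all the points of the valley with $V\le V(b)+1$ are farther than $\delta'h^2$ from $x_\pm$, for a small $\delta'$. Suppose that $x$ and $x+j$ are two such points. Then three independent events occur:

- $V\ge V(x)-1$ on the $\delta'h^2$ bonds to the left of $x$;
- $V\ge V(x+j)-1$ on the $\delta'h^2$ bonds to the right of $x+j$;
- $V\ge V(x)-1$ between the two points, and $V(x+j)\le V(x)+1$.

The first two each have probability at most $C/(\sqrt{\delta'}h)$. The third has probability at most $Cj^{-3/2}$. Indeed, cut the interval in three: each outer part must stay above a level, the middle part must end in a window of length 2, and each condition costs $O(j^{-1/2})$. Summing over $|x|\le h^2/\delta$ and $j>J$ gives $CJ^{-1/2}/\delta\delta'$, which is small for large $J$. Within distance $J$ the differences of $V$ take finitely many values, and (iv) follows.

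Next we confine the walker. Put $N=\lceil h^3\rceil$. By (3), with probability tending to one, $\eta_x\le h$ for all $|x|\le N$. On this event $R_i\le h^5$ at every record in $[-N,N]$, for every starting point in $[-N,N]$, so each trial in (8) uses $O(\ln h)$ records. The probability that this event holds while a given run of $\lceil\sqrt h\,\rceil$ consecutive records in $[-N,N]$ contains no gate is at most $(1-p)^{c\sqrt h/\ln h}$. There are $O(N^2)$ choices of the starting point and of the run. With probability tending to one, every such run therefore contains a gate, and so does every mirror run. We call *good* the event on which these two properties and (i)–(iv) hold.

On the good event, consider the records to the right of $b$ whose heights lie between $V(x_+)-\delta h/2$ and $V(x_+)-\delta h/4$. Since $V$ has bounded steps, there are at least $c\delta h$ of them. By (iii) they lie in $[0,x_+-2]$, and one of them is a gate. If the walker reached $x_+$ by time $t$, then (7) and (i) would give

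$$
y_b(t)\ge e^{(1+\delta/2)h}>\ln(t+1),
$$

which is impossible. The same argument applies on the left. Up to time $t$ the walker thus crosses only bonds of the valley.

The profile of local times now follows. For $x$ in the valley and any time $s$, Eq. (6) and (ii) give

$$
|y_x(s)-e^{V(b)-V(x)}y_b(s)|\le2Nh\,e^{(1-\delta)h}.
$$

Let $s_0=\lfloor t/2\rfloor\le s\le t$. Some bond of the valley has $w_x(s)\ge s/2N$, and $V(x)\ge V(b)$, so the last inequality bounds $y_b(s)$ from below. From above, $y_b(s)\le\ln(t+1)$. For large $t$ we conclude that

$$
\big|y_x(s)-e^{V(b)-V(x)}\ln t\big|\le\frac\theta2,\qquad\theta=(\ln t)^{1-\delta/2}, \tag{10}
$$

uniformly in $x\in[x_-,x_+]$ and $s\in[s_0,t]$.

Equation (10) says that most of the time is spent on $\mathcal B_h$. Statement (B) concerns one prescribed time, and the walk is not Markovian, so a further argument is needed. We formulate it in terms of the observed path only.

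Put $\bar w_x=w_x(s_0)$. Call a bond *heavy* if $\bar w_x\ge te^{-\theta}$, and *light* otherwise. Let $\mathcal A$ be the event that all light bonds have $\bar w_x\le t^{1-\delta/2}$. Let $S$ be the first time $s\ge s_0$ at which $|X_s|\ge N$, or $w_x(s)>e^\theta\bar w_x$ for some $x$. On the good event, (10) and (iv) show that $\mathcal A$ holds, that $S>t$, and that the heavy bonds are exactly those of $\mathcal B_h$.

By (2), the ratio of $f(u)/[1-f(u)]$ to $u/(1-u)$ is bounded above and below. By (5), at all times in $[s_0,S)$ the odds of a right jump against a left jump at $x$ are therefore at most

$$
Ce^\theta\,\bar w_x/\bar w_{x-1}. \tag{11}
$$

Fix $s\in(s_0,t)$. Suppose that $\mathcal A$ holds, that $s<S$ and that $e_s$ is heavy. Follow the walk until its next heavy step, or time $S$, or time $t$, whichever comes first. Let $J_s$ be the number of light steps in this stretch, and put $J_s=0$ if one of the three conditions fails.

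Say that step $s$ brought the walker to $x_0$ from the left, the other case being symmetric. Let $U_x$ and $D_x$ count the right and left jumps from $x$ during the stretch. Then $D_{x_0}\le1$, and $D_{x+1}\le U_x$ for $x\ge x_0$. Summing conditional jump probabilities over the visits to $x$ and using (11), we get $E_sU_x\le Ce^\theta(\bar w_x/\bar w_{x-1})E_sD_x$. The product telescopes:

$$
E_sU_x\le(Ce^\theta)^{2N}\,\bar w_x/\bar w_{x_0-1}.
$$

The bond $x_0-1$ is heavy, and $N\theta=o(\ln t)$. Summing over the light bonds gives, for large $t$,

$$
EJ_s\le4N(Ce^\theta)^{2N}e^\theta\,t^{-\delta/2}\le t^{-\delta/4}.
$$

On the good event the light bonds account for at most $2Ne^\theta t^{1-\delta/2}<t/2$ steps, so some step in $(s_0,t]$ is heavy. If $e_t$ is light, the last heavy step $s$ has $J_s=t-s$. By Markov's inequality,

$$
P(\text{good event},\ e_t\notin\mathcal B_h)\le\sum_{s_0<s<t}\frac{t^{-\delta/4}}{t-s}\longrightarrow0 .
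$$

Since $\varepsilon$ is arbitrary, this proves (B).

Aging is an immediate consequence. Let $\ln t'=(\ln t)^r$ with $r>1$. By (B), the positions at times $t$ and $t'$ follow the bottoms of the valleys of depths $h$ and $rh$ of the same potential. For Brownian motion, the probability that these bottoms coincide was computed in Ref. [15], and it gives

$$
\lim_{\varepsilon\to0}\lim_{t\to\infty}P\big(|X_{t'}-X_t|<\varepsilon(\ln\ln t)^2\big)=\frac{5-2e^{1-r}}{3r^2}.
$$

It remains to consider a biased memory, say $\mu<0$. An example is obtained by adding $\varepsilon u(1-u)$, with small $\varepsilon>0$, to the function in (1). This makes $\gamma_0>\gamma_1$, while coupling with the unperturbed urn gives $\pi_1\ge1/2\ge\pi_0$. Let $\kappa$ be the unique positive solution of $E\rho^\kappa=1$, that is,

$$
\pi_0\gamma_0^{-\kappa}+\pi_1\gamma_1^{\kappa}=\pi_0+\pi_1 .
$$

**(C)** *Let $\mu<0$. For every $u>0$, all limit points of $P(X_t\ge u(\ln t)^\kappa)$ as $t\to\infty$ lie between $e^{-Cu}$ and $e^{-cu}$. If $\ln\gamma_0/\ln\gamma_1$ is irrational, there is $\chi\in(0,\infty)$ such that*

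$$
P\big(X_t\ge u(\ln t)^\kappa\big)\longrightarrow e^{-\chi u}. \tag{12}
$$

In contrast with ordinary disorder, there is no ballistic phase, however large $\kappa$ is.

We count backward jumps as in Ref. [5]. Let $T_n$ be the hitting time of $n$, and $Z_i$ the number of left jumps from $n-i$ before $T_n$. Then $Z_0=0$. For $0\le i<n$, the variable $Z_{i+1}$ is the number of left draws of a fresh urn before its $(Z_i+1)$-th right draw. Thus $Z$ is a Markov chain whose transition law does not depend on $n$. Label the urns in the order in which the chain uses them, and put $Y_i=\ln(1+Z_i)$. By (3),

$$
|Y_{i+1}-\rho_{i+1}Y_i|\le\eta_{i+1}. \tag{13}
$$

Now $T_n$ equals $n$ plus twice the number of left jumps, and the total time spent on the negative half-line is finite. Hence

$$
\ln T_n=\max_{i\le n}Y_i+O(\ln n). \tag{14}
$$

Let $\nu$ be the first return time of $Z$ to 0. For $0<q<\min(1,\kappa)$ we have $E\rho^q<1$, and (13) gives $E_iY_{i+1}^q\le(E\rho^q)Y_i^q+E\eta^q$. This is a geometric drift towards a finite set of states, from each of which 0 can be reached in one step. Therefore $\nu$ has an exponential tail [16].

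To estimate the maximum over a cycle we use an exponential change of measure, as is usual for random affine recursions [17]. Let $\tilde P$ be obtained by weighting the law of each urn with $\rho^\kappa$. Under $\tilde P$ the logarithm of $\Pi_i=\rho_1\cdots\rho_i$ has positive drift. By (13), $\Xi_i=Y_i/\Pi_i$ has increments bounded by $\eta_i/\Pi_i$, so it converges almost surely to a limit $\Xi$. Up to time $\nu$ it is dominated by $\bar\Xi=\sum_{j\le\nu}\eta_j/\Pi_j$. Since

$$
\tilde E\big[(\eta_j/\Pi_j)^\kappa;\ \nu\ge j\big]=E\eta^\kappa\;P(\nu\ge j)
$$

decays exponentially, $\tilde E\,\bar\Xi^\kappa<\infty$. The event $\mathcal E=\{\nu=\infty,\ \Xi>0\}$ has positive $\tilde P$-probability. Indeed, it occurs whenever the unbounded variable $Y_1$ exceeds the independent finite sum $\sum_{j\ge2}\eta_j/(\rho_2\cdots\rho_j)$.

Let $I$ be the first index with $Y_I>y$. The change of measure gives

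$$
y^\kappa P(I<\nu)=\tilde E\big[\Xi_I^\kappa\,(Y_I/y)^{-\kappa};\ I<\nu\big]. \tag{15}
$$

The integrand is bounded by $\bar\Xi^\kappa$, and outside $\mathcal E$ it tends to zero as $y\to\infty$. On $\mathcal E$ we have $\Xi_I\to\Xi$ and $1\le Y_I/y\le1/\gamma_0+o(1)$. Hence (15) lies between two positive constants for large $y$.

If $\ln\gamma_0/\ln\gamma_1$ is irrational, then (15) converges, by the usual argument of nonlinear renewal theory [18]. Condition on the first $m$ urns, with $\nu>m$. The random walk $\ln\Xi_m+\ln\Pi_i$, $i\ge m$, is non-arithmetic. By the renewal theorem its overshoot above $\ln y$ converges to a variable $\omega$ with bounded density, whose law does not depend on the conditioning. For large $m$, this walk stays within $\varepsilon$ of $\ln Y_i$ on all but an arbitrarily small part of $\mathcal E$. The two passage times then agree, unless the overshoot of the walk above $\ln y-\varepsilon$ is at most $2\varepsilon$, which has limiting probability $O(\varepsilon)$. Moreover $\Xi_m^\kappa1_{\nu>m}\to\Xi^\kappa1_{\mathcal E}$ in mean. Letting $y\to\infty$, then $m\to\infty$, then $\varepsilon\to0$, we find that (15) tends to

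$$
\Gamma=\tilde E[\Xi^\kappa;\mathcal E]\;\tilde Ee^{-\kappa\omega}\in(0,\infty).
$$

The first $n$ steps of $Z$ contain $(1+o(1))\,n/E\nu$ independent cycles. For $n$ of order $y^\kappa$ this yields

$$
P\Big(\max_{i\le n}Y_i\le y\Big)=\exp\big[-nP(I<\nu)/E\nu\big]+o(1).
$$

Take $n=\lceil u(\ln t)^\kappa\rceil$ and $y=(1+o(1))\ln t$. By (14), statement (C) holds for the running maximum $\max_{s\le t}X_s$, with $\chi=\Gamma/E\nu$.

Finally take $n=\lceil A(\ln t)^\kappa\rceil$ with $A$ large, so that $T_n>t$ with probability close to one. By the exponential tail of $\nu$, with probability tending to one every stretch of $(\ln n)^2$ sites in $[0,n]$ contains a site with no left jump before $T_n$. The walker cannot retreat past such a site before $T_n$. So $X_t$ differs from its running maximum by $O((\ln\ln t)^2)$ in probability, and (C) is proved.

In summary, an attractive memory of the type (2) does not stop the walker. It generates a random potential whose barriers are crossed in times doubly exponential in their height. The recurrence criterion keeps its classical form, while the laws $(\ln t)^2$ and $t^\kappa$ of disordered media reappear with $\ln t$ in place of $t$. This also explains why the motion looks like permanent localization in a simulation: for the value $a=-0.1$ used in Ref. [7] one has $\sigma\simeq0.99$, and $(\ln\ln t)^2$ is still below 10 at $t=10^{10}$. We have not determined how the walker is distributed among tied minima of $V$, nor the limit behavior in (C) when $\ln\gamma_0/\ln\gamma_1$ is rational. Higher dimensions, where Eq. (6) has no direct analogue, are also left open.
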